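\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Overshoot in Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $p>0$ we determine the random walks in Hilbert space whose overshoot on leaving a ball is bounded in $L^p$. In infinite dimensions the answer for a mean zero walk involves the covariance operator, and cannot be read from the law of the step length. For $p\ge2$ we prove an inequality of Lorden's type with a constant depending only on $p$. Versions of this inequality in $\ell^2(B)$ are shown to characterize the spaces $B$ which are Hilbert, 2-uniformly smooth, or uniformly smooth of some power type.
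\end{abstract}
\maketitle

\section{Introduction}

Throughout, $B\ne\{0\}$ is a real separable Banach space and $S_n=X_1+\dots+X_n$, $S_0=0$, is a random walk whose steps are independent copies of a non-degenerate $B$-valued random variable $X$. The exit time from the ball of radius $r$, and the overshoot, are
\[
T_r=\min\{n:\|S_n\|>r\},\qquad R_r=\|S_{T_r}\|-r .
\]
Write $G(r)=P(\|X\|>r)$ and
\[
h(r)=G(r)+r^{-2}E(\|X\|^2;\|X\|\le r)+r^{-1}\|E(X;\|X\|\le r)\| .
\]
Pruitt \cite{p} proved in $\mathbb R^d$ that
\begin{equation}\label{pruitt}
\frac{c}{h(r)}\le ET_r\le\frac{C}{h(r)},\qquad P(T_r\le n)\le Cnh(r).
\end{equation}
Griffin \cite{g} showed that \eqref{pruitt} holds in Hilbert space with absolute constants, and that it holds only in spaces isomorphic to a Hilbert space. His stated purpose was to prepare the extension to infinite dimensions of the theory of moments of the overshoot. The basic question in that theory is when $\sup_rER_r^p$ is finite. In $\mathbb R^d$ it was answered by Griffin and McConnell, for mean zero walks and any norm in \cite{gm1}, and for all walks and sufficiently smooth norms in \cite{gm2}.

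Our first result answers it in Hilbert space. When $EX=0$ and $E\|X\|^2<\infty$, let $\Sigma$ be the covariance operator and put $\sigma^2(x)=\ip{\Sigma x}{x}=E\ip xX^2$.

\begin{thm}\label{T1}
Let $B$ be a Hilbert space and $0<p<\infty$. Then $\sup_{r>0}ER_r^p<\infty$ if and only if $E\|X\|<\infty$ and one of the following holds:
\begin{align}
&EX=\mu\neq0, && G(r)=O(r^{-p-1}), && E\ip X\mu_+^{p+1}<\infty; \label{drift}\\
&EX=0, && G(r)=O(r^{-p-2}), && E\ip{\Sigma X}X^{(p+2)/2}<\infty. \label{cent}
\end{align}
\end{thm}

In finite dimensions \eqref{cent} reduces to $EX=0$ and $E\|X\|^{p+2}<\infty$. In infinite dimensions this moment may be infinite; see Example \ref{ex1}.

Next we look for bounds which, like \eqref{pruitt}, have constants free of the distribution and the dimension. For passage over a level on the line, Lorden \cite{l} found such a bound when the mean is positive. When the mean is zero, Mogul'skii \cite{m} bounded the $p$th moment of the limiting overshoot by a multiple of $E|X|^{p+2}/EX^2$. We know of no earlier analogue for balls, even in the plane.

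\begin{thm}\label{T2}
Let $B$ be a Hilbert space and $p\ge2$. There is a constant $C$, depending only on $p$, such that if $EX=0$ and $E\|X\|^{p+2}<\infty$ then
\begin{equation}\label{lorden}
\sup_{r>0}ER_r^p\le C\,\frac{E\|X\|^{p+2}}{E\|X\|^2}.
\end{equation}
\end{thm}

Since $ET_r\,E\|X\|^2=E(r+R_r)^2$, the case $p=2$ sharpens \eqref{pruitt} to
\[
r\le \big(ET_r\,E\|X\|^2\big)^{1/2}\le r+C\big(E\|X\|^4/E\|X\|^2\big)^{1/2}.
\]

Outside Hilbert space $r^2/E\|X\|^2$ no longer measures $ET_r$. The natural form of \eqref{lorden}, and its companion for the distribution of $R_r$, are then
\begin{align}
ER_r^p&\le C\,\frac{ET_r}{r^2}\,E\|X\|^{p+2},\tag{$\mathrm L_p$}\\
P(R_r>t)&\le C\,\frac{ET_r}{r^2t^p}\,E(\|X\|^{p+2};\|X\|>t).\tag{$\mathrm{WL}_p$}
\end{align}
We say that one of these holds for a class of walks if a single $C$ serves for the whole class and all $r,t>0$. Integration in $t$ shows that $(\mathrm{WL}_q)$ implies $(\mathrm L_p)$ for all $p>q$.

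Pruitt's estimates are governed by type and cotype. The overshoot turns out to be governed by smoothness. For $1<\alpha\le2$, call $B$ \emph{$\alpha$-smooth} if
\[
\tfrac12(\|x+tz\|+\|x-tz\|)-1\le Ct^\alpha
\]
for all unit vectors $x,z$ and all $t>0$. Let $\ell^2(B)$ be the space of square summable sequences in $B$. It contains $B$ isometrically, so the estimates below hold in particular in $B$.

\begin{thm}\label{T3}
For each $p>0$ the following are equivalent:
\begin{gather}
\text{the norm of $B$ comes from an inner product, and $p\ge2$;}\label{3a}\\
(\mathrm L_p)\text{ holds for all mean zero walks in }\ell^2(B).\label{3b}
\end{gather}
\end{thm}

\begin{thm}\label{T4}
The following are equivalent:
\begin{gather}
B\text{ is $2$-smooth;}\label{4a}\\
(\mathrm{WL}_2)\text{ holds for all symmetric walks in }\ell^2(B).\label{4b}
\end{gather}
So are the following:
\begin{gather}
B\text{ is $\alpha$-smooth for some }\alpha>1;\label{4c}\\
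\text{for some }p,\ (\mathrm L_p)\text{ holds for all symmetric walks in }\ell^2(B).\label{4d}
\end{gather}
\end{thm}

By Pisier's renorming theorem \cite{pi}, $B$ therefore has an equivalent norm satisfying \eqref{4d} exactly when it is superreflexive.

The new difficulty is as follows. For a fixed walk in $\mathbb R^d$ with nonsingular covariance, the variance of a step in the direction normal to the sphere is bounded below. The walk therefore spends a time $O(s^2)$ within distance $s$ of the sphere before leaving. In infinite dimensions the normal variance can be arbitrarily small, so the walk may linger near the sphere until a large jump arrives. We show that where it lingers, any given jump is likely to be almost tangential. In Hilbert space this comes from the spectral decomposition of $\Sigma$. In smooth spaces it comes from Proposition \ref{key}.

Two questions about symmetric walks are left open. We do not know whether $(\mathrm L_2)$ holds in every 2-smooth space. For $\alpha<2$ we show that $(\mathrm L_p)$ holds in all $\alpha$-smooth spaces if $p>4/(\alpha-1)$, and only if $p\ge2/(\alpha-1)$, but we do not know the exact threshold.

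\section{Preliminaries and General Results}

We write $F$ for the law of $X$, $I(\cdot)$ for an indicator, and $E_n$ for conditional expectation given $X_1,\dots,X_n$. The subscript $r$ is often omitted, and a maximum over the empty set is $0$. The Markov property gives
\begin{equation}\label{sub}
P(T_r>jn)\le P(T_{2r}>n)^j ,
\end{equation}
so $T_r$ has moments of all orders. Conditioning on the last step,
\begin{equation}\label{last}
ER_r^p=\int N_r(y)\,dF(y),\qquad N_r(y)=E\sum_{n<T_r}(\|S_n+y\|-r)_+^p .
\end{equation}
Since $R\le\|X_T\|$, we also have for $p,u\ge0$
\begin{equation}\label{big}
E(R^p;\|X_T\|>u)\le ET\,E(\|X\|^p;\|X\|>u).
\end{equation}
We shall use the Burkholder--Rosenthal inequality \cite{b,pin}: if $k\ge2$ and $d_i$ are martingale differences in a Hilbert space, then
\begin{equation}\label{ros}
E\sup_n\Big\|\sum_{i\le n}d_i\Big\|^k\le C_k\Big\{E\Big(\sum_iE_{i-1}\|d_i\|^2\Big)^{k/2}+\sum_iE\|d_i\|^k\Big\}.
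\end{equation}
The first lemma is classical; compare \cite{ga}.

\begin{lem}\label{gar}
Let $a_n,w_n\ge0$ be adapted, and suppose $E_n\sum_{i\ge n}a_i\le K$ for all $n$. Then
\[
E\sum_na_nw_n\le K\,E\sup_nw_n,\qquad E\Big(\sum_na_n\Big)^j\le j!\,K^j\quad(j=1,2,\dots).
\]
\end{lem}

\begin{proof}
Stopping when $w_n$ first exceeds $x$ gives $E\sum a_nI(w_n>x)\le KP(\sup w_n>x)$. Integrate in $x$. The second bound follows by induction, on taking $w_n=j(a_0+\dots+a_n)^{j-1}$.
\end{proof}

In the rest of this section $X$ is symmetric, $r=1$ and $\tau=ET$. For a given $u\in(0,1]$ set
\[
Y=XI(\|X\|\le u),\qquad Y_i=X_iI(\|X_i\|\le u),\qquad V_n=Y_1+\dots+Y_n .
\]

\begin{lem}\label{sym}
In any Banach space, for all integers $n,j\ge0$,
\[
E_n(T-n)_+\le8\tau,\qquad P(T>2j\tau)\le(3/4)^j,\qquad E\|V_n\|\le C(1+n/\tau),
\]
where $C$ is absolute.
\end{lem}

\begin{proof}
Let $T^x$ be the exit time of $x+S_n$ from the unit ball. By convexity $T\ge\min(T^x,T^{-x})$, and by symmetry $T^x$ and $T^{-x}$ have the same law. Thus $P(T^x\le n)\ge\pi:=P(T\le n)/2$ for every $x$. Hence $P(T^x>jn)\le(1-\pi)^j$ and $ET^x\le n/\pi$. For $n=\lfloor2\tau\rfloor$ we have $\pi\ge1/4$, which gives the first two bounds.

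Taking $x=0$ gives $P(T\le n)\le2n/\tau$. Since $2V_n-S_n$ has the law of $S_n$, it follows that $P(\|V_n\|>1)\le4n/\tau$. By Hoffmann-J{\o}rgensen's inequality \cite[Proposition 6.8]{lt}, a sum $V$ of independent symmetric variables of norm at most $1$ with $P(\|V\|>1)\le1/24$ has $E\|V\|\le12$. So $E\|V_n\|\le12$ for $n\le\max(1,\tau/96)$, and subadditivity completes the proof.
\end{proof}

Now let $B$ be $\alpha$-smooth, and put $\alpha'=\alpha/(\alpha-1)$. The function $\Phi(x)=\|x\|^\alpha/\alpha$ has a derivative $J(x)\in B^*$ of norm $\|x\|^{\alpha-1}$. By \cite{x} there is a constant $\kappa$ such that
\begin{equation}\label{smooth}
0\le\Phi(x+y)-\Phi(x)-J(x)(y)\le\kappa\|y\|^\alpha\qquad(x,y\in B).
\end{equation}
We describe the normal direction and the distance to the sphere by
\[
f_n=J(S_n),\qquad Z_n=1/\alpha-\Phi(S_n).
\]
The next result says that the walk is unlikely to approach the sphere at a point where $f_n$ has small variance and yet is large on a prescribed vector.

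\begin{prop}\label{key}
Let $\|e\|=1$, $0<a\le1$, $0<t\le u$ and $k\ge2$. Let $\cC$ be a weak$^*$ closed convex subset of $\{f\in B^*:\|f\|\le1,\ f(e)\ge a\}$. Put $c_0=\frac12(2\kappa)^{-1/(\alpha-1)}$ and
\begin{gather*}
\Delta=c_0a^{\alpha'},\qquad w^2=t^\alpha+u^{2\alpha}+\tau E(\|Y\|^{2\alpha};\|Y\|>t),\\
\cE=\Delta^{-k}\Big\{\big(\tau\sup_{f\in\cC}Ef(Y)^2\big)^{k/2}+\tau\sup_{f\in\cC}E|f(Y)|^k+w^k\Big\}.
\end{gather*}
Let $A$ be the event that for some $n<T$
\[
\max_{i\le n}\|X_i\|\le u,\qquad f_n\in\cC,\qquad Z_n\le\Delta/4 .
\]
Then $P(A)\le C\cE^{9/10}$, where $C$ depends only on $\alpha,\kappa$ and $k$.
\end{prop}

\begin{proof}
Assume $\cC\ne\emptyset$. Let $H(z)=\sup_{f\in\cC}f(z)$ and form the infimal convolution
\[
\Psi(x)=\inf_z\{\Phi(x-z)+H(z)\}.
\]
This function is finite and convex, and it satisfies
\begin{equation}\label{psi}
\Psi(x+y)\le\Psi(x)+H(y),\quad \Psi(x+y)+\Psi(x-y)-2\Psi(x)\le2\kappa\|y\|^\alpha .
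\end{equation}
The lower bound in \eqref{smooth} shows that
\begin{equation}\label{touch}
\Psi(x)=\Phi(x)\quad\text{whenever }J(x)\in\cC .
\end{equation}
Taking $z=-be$ with $b=(a/2\kappa)^{1/(\alpha-1)}$ gives $\Psi(\pm x)\le\Phi(x\pm be)-ab$. Hence for every $x$
\begin{equation}\label{gap}
\tfrac12\{\Psi(x)+\Psi(-x)\}\le\Phi(x)+\kappa b^\alpha-ab=\Phi(x)-\Delta .
\end{equation}

Let $m(n)=E\Psi(V_n)$ and fix $j\ge1$. We claim that
\begin{equation}\label{conc}
E|\Psi(V_n)-m(n)|^k\le Cj^{k/2}\Delta^k\cE\qquad(n\le2j\tau).
\end{equation}
We use Yurinskii's martingale method \cite[Section 6.3]{lt}. Each function $\Psi_l(x)=E\Psi(x+V_l)$ is convex and satisfies \eqref{psi}. Its subgradients are bounded above by $H$, and so belong to $\cC$ by the Hahn--Banach theorem. By the second part of \eqref{psi} it is differentiable, with Taylor remainder in $[0,2\kappa\|y\|^\alpha]$. Thus
\[
\Psi_{n-i}(V_i)-\Psi_{n-i}(V_{i-1})=g_i(Y_i)+D_i,\qquad 0\le D_i\le2\kappa\|Y_i\|^\alpha,
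\]
where $g_i=\Psi_{n-i}'(V_{i-1})\in\cC$, and
\begin{equation}\label{doob}
\Psi(V_n)-m(n)=\sum_{i=1}^ng_i(Y_i)+\sum_{i=1}^n(D_i-E_{i-1}D_i).
\end{equation}
The first sum is bounded as required by \eqref{ros}. For the second, convexity and the exchangeability of $Y_1,\dots,Y_l$ give, for $1\le l\le n$,
\[
l\{\Psi_l(x)-\Psi_{l-1}(x)\}\le l\,E\Psi'(x+V_l)(Y_l)=E\Psi'(x+V_l)(V_l)\le E\|V_l\|\le Cj .
\]
At $x=V_{n-l}$ the left side equals $E_{n-l}\sum_{i>n-l}D_i$. Also
\[
D_i^2\le2\kappa t^\alpha D_i+4\kappa^2\|Y_i\|^{2\alpha}I(\|Y_i\|>t).
\]
Therefore $E_{n-l}\sum_{i>n-l}D_i^2\le Cjw^2$. Since $D_i\le2\kappa w$, Lemma \ref{gar} and \eqref{ros} bound the $k$th moment of the second sum in \eqref{doob} by $Cj^{k/2}w^k$. This proves \eqref{conc}.

Suppose $A$ occurs with some $n\le2j\tau$. Let $n_0$ be the least integer in $[0,2j\tau]$ with $m(n_0)\ge1/\alpha-\Delta/2$, and let $n_0=\lfloor2j\tau\rfloor+1$ if there is none. Note that $n_0$ is not random.

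If $n\ge n_0$, then $\|V_{n_0}\|=\|S_{n_0}\|\le1$. By \eqref{gap}, one of $\Psi(\pm V_{n_0})$ is then at most $m(n_0)-\Delta/2$. By symmetry and \eqref{conc} this has probability at most $Cj^{k/2}\cE$.

If $n<n_0$, then Jensen's inequality and \eqref{touch} give
\[
E_n\Psi(V_{n_0-1})\ge\Psi(V_n)\ge1/\alpha-\Delta/4\ge m(n_0-1)+\Delta/4 .
\]
By Doob's inequality and \eqref{conc}, the probability that this happens for some $n<n_0$ is again at most $Cj^{k/2}\cE$.

Finally, split $A$ according to the $j$ for which $2(j-1)\tau\le n<2j\tau$. Lemma \ref{sym} yields
\[
P(A)\le\sum_{j\ge1}\min\{(3/4)^{j-1},Cj^{k/2}\cE\}\le C\cE^{9/10}.\qedhere
\]
\end{proof}

\section{Main Results}

We begin with a mean zero walk in Hilbert space with $E\|X\|^2<\infty$. For general $r$ put
\[
f_n=\frac{S_n}r,\quad Z_n=\frac{r^2-\|S_n\|^2}{2r},\quad \xi_n=\ip{f_{n-1}}{X_n},\quad D_n=\frac{\|X_n\|^2}{2r}.
\]
Then $Z_{n-1}-Z_n=\xi_n+D_n$ and $R\le-Z_T$. Given $0<b\le r$, let $s$ range over those numbers $2^jb$, $j\ge0$, which are less than $r$. Define
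\begin{gather*}
d(s)=\frac{s}{2r}E\min(\|X\|^2,2rs),\\
\Lambda(y)=\sum_ss^pE\max_{n<T}\frac{\ip{f_n}y^2I(|\ip{f_n}y|>s)}{\sigma^2(f_n)+d(s)} .
\end{gather*}

\begin{lem}\label{red}
For $p>0$ there is a constant $C$, depending only on $p$, such that
\begin{equation}\label{four}
ER^p\le C\Big\{b^p+ET\,E(\|X\|^p;\|X\|>r)+\sum_s\frac{s^{p+2}G(\sqrt{2rs})}{d(s)}+\int\Lambda\,dF\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $s$ and set
\begin{gather*}
v_n=\sigma^2(f_n)+d(s),\qquad \beta_n=E_n(\xi_{n+1}^2;|\xi_{n+1}|>s),\\
\nu=T\wedge\inf\{n:\beta_n>v_n/18\},\qquad g_n=\exp\{\min(-Z_n/s,2)\}.
\end{gather*}
Let $n<T$, $x=\xi_{n+1}/s$ and $\delta=\min(D_{n+1}/s,1)$. As $Z_n\ge0$,
\[
\frac{g_{n+1}}{g_n}\ge\exp\{\min(x,1)+\delta\}\ge1+x+\frac{x^2+\delta}3-3x^2I(|x|>1).
\]
Indeed, the right side is negative if $|x|>1$, while for $|x|\le1$ we have $e^x\ge1+x+x^2/3$ and $e^x\ge1/3$. Now $E_nx=0$ and $E\delta=d(s)/s^2$. So for $n<\nu$
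\[
E_ng_{n+1}-g_n\ge g_nv_n/(6s^2).
\]
Since $0<g_n\le e^2$, the sequence $a_n=I(n<\nu,\,Z_n\le4s)\,v_n/s^2$ satisfies the hypothesis of Lemma \ref{gar} with $K=6e^6$.

If $2s<\xi_T+D_T\le4s$, then $Z_{T-1}\le4s$ and one of $\xi_T,D_T$ exceeds $s$. Hence
\begin{align*}
P(2s<\xi_T+D_T\le4s)&\le P(\nu<T)+E\sum_na_n\frac{\beta_n+s^2G(\sqrt{2rs})}{v_n}\\
&\le C\,E\max_{n<T}\frac{\beta_n}{v_n}+C\,\frac{s^2G(\sqrt{2rs})}{d(s)} .
\end{align*}
If $\|X_T\|\le r$ and $R>2b$, then $2b<R\le\xi_T+D_T\le3r/2$. So one of these events occurs, and on it $R\le4s$. Multiply by $(4s)^p$, sum over $s$, and use \eqref{big} when $\|X_T\|>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $b^p=2E\|X\|^{p+2}/E\|X\|^2$, so that $E(\|X\|^2;\|X\|\le b)\ge E\|X\|^2/2$. By \eqref{pruitt},
\begin{equation}\label{ET}
ET_r\le Cr^2/E\|X\|^2\qquad(r\ge b).
\end{equation}
If $r<b$, then \eqref{big} gives $ER_r^p\le b^p+ET_b\,E(\|X\|^p;\|X\|>b)\le Cb^p$.

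Now let $r\ge b$. The second term in \eqref{four} is at most $Cb^p$ by \eqref{ET}. Since $d(s)\ge sE\|X\|^2/(4r)$, the third is at most
\[
\frac{Cr}{E\|X\|^2}\,E\min(r,\|X\|^2/r)^{p+1}\le Cb^p .
\]
For the fourth, define for every $s=2^jb$
\[
w_s=s^4\max\{\sigma^{-2}(f_n):n<T,\ |\ip{f_n}y|>s\}.
\]
This is finite, because the walk is almost surely orthogonal to the kernel of $\Sigma$. A term of $\Lambda(y)$ vanishes unless $s<\|y\|$, and then $s^p\le s^2\|y\|^{p-2}$. Decomposing $|\ip{f_n}y|$ dyadically, we obtain
\[
\Lambda(y)\le C\|y\|^{p-2}E\sum_sw_s .
\]
In view of \eqref{ET}, it remains to prove
\begin{equation}\label{spec}
E\sum_sw_s\le C\|y\|^4ET/r^2 .
\end{equation}

Let $\lambda$ run over the integer powers of $2$. Let $y_\lambda$ be the projection of $y$ onto the spectral subspace of $\Sigma$ for $[0,\lambda]$, and put $M_\lambda=\max_{n<T}|\ip{f_n}{y_\lambda}|$. Expansion in eigenvectors gives
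\begin{equation}\label{eig}
|\ip f{y-y_\lambda}|\le\frac{\|y\|\sigma(f)}{\sqrt\lambda},\qquad \sum_\lambda\frac{\sigma^2(y_\lambda)}\lambda\le2\|y\|^2 .
\end{equation}
Suppose $w_s>0$. Let $n$ attain the maximum, and choose $\lambda$ with
\[
4\|y\|^2\sigma^2(f_n)\le\lambda s^2<8\|y\|^2\sigma^2(f_n).
\]
Then $w_s<8\|y\|^2s^2/\lambda$. Moreover $|\ip{f_n}{y-y_\lambda}|\le s/2$, so $s<2M_\lambda$. Grouping the values of $s$ according to $\lambda$,
\[
\sum_sw_s\le8\|y\|^2\sum_\lambda\frac1\lambda\sum_{s<2M_\lambda}s^2\le C\|y\|^2\sum_\lambda\frac{M_\lambda^2}\lambda .
\]
By Doob's inequality and Wald's identity, $EM_\lambda^2\le4\sigma^2(y_\lambda)ET/r^2$. Together with \eqref{eig} this proves \eqref{spec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof constants may depend on $p$ and $F$, but not on $r$ or $y$.

\emph{Necessity.} Assume $\sup_rER_r^p<\infty$. Since $P(R_r>r)\ge G(3r)ET_r$, \eqref{pruitt} gives
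\begin{equation}\label{boot}
G(3r)\le Cr^{-p}h(r).
\end{equation}
If $G(r)=O(r^{-\gamma})$ with $0\le\gamma<1$, then $h(r)=O(r^{-\gamma})$, and \eqref{boot} improves $\gamma$ to $\gamma+p$. It follows that $E\|X\|<\infty$. Hence $h(r)=O(1/r)$ and $G(r)=O(r^{-p-1})$. If $EX=0$, the same improvement works for $1<\gamma<2$. It gives $E\|X\|^2<\infty$ and then $G(r)=O(r^{-p-2})$.

If $EX=\mu\ne0$, put $e=\mu/\|\mu\|$, $m=1$ and $\omega(y)=\ip ye_+$. If $EX=0$, put $m=2$ and $\omega(y)=\sigma(y)$. In both cases $ET_r$ and $1/h(r)$ are comparable to $r^m$ for $r\ge1$. We claim that there is $c_1>0$ such that, whenever $\omega(y)>0$,
\begin{equation}\label{dir}
\liminf_{r\to\infty}P\big(\ip{S_{T_r}}y\ge c_1r\omega(y)\big)\ge c_1 .
\end{equation}
For $m=1$ this follows from the strong law. For $m=2$, let $M=\ip{S_{T_r}}y/(r\sigma(y))$. Then $EM=0$ and $EM^2=ET_r/r^2\ge c$. By \eqref{sub},
\begin{equation}\label{exp}
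P(T_r>n)\le Ce^{-cn/r^2}\qquad(r\ge1).
\end{equation}
Hence \eqref{ros} with $k=2+p/2$ gives
\[
E|M|^k\le C+Cr^{2-k}\sigma(y)^{-k}E|\ip Xy|^k,
\]
and the last term tends to $0$. For large $r$, H\"older's inequality now gives $EM_+=E|M|/2\ge c$, and \eqref{dir} follows from the Paley--Zygmund inequality.

Put $s=c_1\omega(y)/8$ and $\nu=T_{r-2s}$. If $\omega(y)$ exceeds a suitable constant, then $s\ge1$ and, by our assumption, $P(R_{r-2s}>s)\le c_1/2$. So for large $r$, with probability at least $c_1/3$,
\[
r-2s<\|S_\nu\|\le r-s\quad\text{and}\quad \ip{S_\nu}y\ge4s\|S_\nu\| .
\]
On this event $\|S_\nu+y\|>r+2s$. By \eqref{pruitt}, with conditional probability at least $1/2$ the walk stays within $s$ of $S_\nu$ for the next $\lfloor cs^m\rfloor$ steps. At each such time $n<T_r$ and $\|S_n+y\|>r+s$. Therefore $\liminf_rN_r(y)\ge c\,\omega(y)^{p+m}$. By \eqref{last} and Fatou's lemma, $E\omega(X)^{p+m}<\infty$, as required.

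\smallskip
For sufficiency we may take $r\ge2$, since $ER_r^p\le ET_2\,E\|X\|^p$ for $r\le2$.

\emph{Sufficiency of \eqref{cent}.} Apply Lemma \ref{red} with $b=1$. Here $ET\le Cr^2$ and $d(s)\ge cs/r$. So the second term in \eqref{four} is bounded, and the third is at most $C\sum_{s<r}(s/r)^{p/2}\le C$. If $\Sigma$ has finite rank, then $\sigma$ is equivalent to the norm on its range. In that case $\Lambda(y)\le C\sigma(y)^{p+2}$ for $F$-almost every $y$, and we are done.

Suppose $\Sigma$ has infinite rank. For $N=1,2,4,\dots$ let
\[
A_N=\max\{|\ip{S_n}y|:n<T\wedge2N\},\qquad \Gamma_N=\sup_{n\ge N}\frac1{1+\sigma^2(S_n)} .
\]
Write $\|\cdot\|_k$ for the norm in $L^k(P)$. We first show that
\begin{equation}\label{Gam}
\|\Gamma_N\|_k\le C_k/N\quad\text{for every }k<\infty .
\end{equation}
Let $Q$ be the projection onto $l\ge3$ eigenvectors of $\Sigma$ with positive eigenvalues, so that $\sigma(x)\ge c\|Qx\|$. The walk $QS_n$ is genuinely $l$-dimensional. By \cite{e} it lies in any given unit ball with probability at most $Cn^{-l/2}$. Hence $P(\|QS_n\|\le2\rho)\le C(\rho^2/n)^{l/2}$ for $\rho\ge1$. After a visit to the ball of radius $\rho$, it spends an expected time at least $c\rho^2$ in the ball of radius $2\rho$. Thus
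\[
P\big(\|QS_n\|\le\rho\text{ for some }n\ge N\big)\le\frac C{\rho^2}\sum_{n\ge N}\Big(\frac{\rho^2}n\Big)^{l/2}\le C\Big(\frac{\rho^2}N\Big)^{l/2-1}.
\]
Since $\Gamma_N\le1$ and $l$ is arbitrary, \eqref{Gam} follows.

Fix $k$ with $p+2<k<(p+2)(1+p/4)$, and write $x=N/r^2$. All steps before $T$ have norm at most $2r$. Truncating the steps at $2r$, centering them and using \eqref{ros}, we get
\begin{equation}\label{AN}
\|A_N\|_k/r\le C\big\{\sqrt x\,\sigma(y)+(xr^{-p})^{1/k}\|y\|+xr^{-p}\|y\|\big\}.
\end{equation}
Here we used $E(\|X\|^k;\|X\|\le2r)\le Cr^{k-p-2}$ and $E(\|X\|;\|X\|>2r)\le Cr^{-p-1}$.

Let $\gamma$ be $p$ or $p/2$. In the definition of $\Lambda$, split time into the blocks $[N,2N)$ and use $d(s)\ge cr^{-2}$. This gives
\begin{align*}
\Lambda(y)&\le C\sum_NE\big(\Gamma_NA_N^2\min(r,A_N/r)^p;T>N\big)\\
&\le Cr^{p-2\gamma}\sum_NE\big(\Gamma_NA_N^{2+\gamma};T>N\big)\\
&\le Cr^{p-\gamma}\sum_Nx^{-1}e^{-cx}\big(\|A_N\|_k/r\big)^{2+\gamma},
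\end{align*}
where the last step uses H\"older's inequality, \eqref{exp} and \eqref{Gam}. Insert \eqref{AN}, and put $\theta=(2+\gamma)/k<1$. Since $x\ge r^{-2}$, the three resulting sums are bounded by constant multiples of
\[
\sigma(y)^{2+\gamma},\qquad r^{2-(p+2)\theta}\|y\|^{2+\gamma},\qquad r^{-p(2+\gamma)}\|y\|^{2+\gamma}.
\]
Our choice of $k$ makes $(p+2)\theta>2$. So for some $\delta>0$
\[
\Lambda(y)\le Cr^{p-\gamma}\big\{\sigma(y)^{2+\gamma}+r^{-\delta}\|y\|^{2+\gamma}\big\}.
\]
Take $\gamma=p$ when $\|y\|\le r$, and $\gamma=p/2$ otherwise. Then
\[
\int\Lambda\,dF\le C\big\{E\sigma(X)^{p+2}+r^{-\delta}\log r+r^{p/2}E(\|X\|^{2+p/2};\|X\|>r)\big\}\le C .
\]

\emph{Sufficiency of \eqref{drift}.} Let $\Theta_n=S_n/\|S_n\|$ and
\[
\eta=\max\{\|\Theta_n-e\|:n<T,\ \|S_n\|\ge r/2\}.
\]
Let $N\ge1$ and $0<x\le1$. Truncating at $N$ and using \eqref{ros}, we see that $P(\max_{n\le N}\|S_n-n\mu\|>xN)$ is at most
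\begin{multline*}
NG(N)+\frac C{(xN)^k}\Big\{\big(NE(\|X\|^2;\|X\|\le N)\big)^{k/2}\\
+NE(\|X\|^k;\|X\|\le N)+\big(NE(\|X\|;\|X\|>N)\big)^k\Big\}.
\end{multline*}
For a sufficiently large fixed $k$ this is at most $Cx^{-k}N^{-p}$. Now
\[
\|\Theta_n-e\|\le\frac{2\|S_n-n\mu\|}{\max(\|S_n\|,n\|\mu\|)} .
\]
Summing over $N=2^jr$ therefore gives $P(\eta>x)\le Cx^{-k}r^{-p}$. In particular $P(\eta>1)\le Cr^{-p}$, and $E\eta^{p+1}\le Cr^{-\delta}$ for some $\delta>0$.

The event $\|X_T\|>r/2$ makes a bounded contribution to $ER^p$, by \eqref{big} and $ET\le Cr$. So does the event $\{\|X_T\|\le r/2,\ \eta>1\}$. It remains to bound the terms in \eqref{last} with $\|y\|\le r/2$, $\|S_n\|\ge r/2$ and $\|\Theta_n-e\|\le1$. For these $\ip{\Theta_n}e\ge1/2$ and
\[
\|S_n+y\|-\|S_n\|\le\chi_n:=1+\ip ye_++\|\Theta_n-e\|\,\|y\|+\|y\|^2/r .
\]
Let $s=2^j$, $j\ge0$, and consider the nonzero terms with $s\le\chi_n<2s$. Each is at most $(2s)^p$, and has $\|S_n\|>r-2s$. After the first of them, the walk has left the ball by the time its component along that $\Theta_n$ has increased by $2s$. For a large constant $K$, the variable $\min(\ip vX,K)$ has mean at least $\|\mu\|/4$ for all unit vectors $v$ with $\ip ve\ge1/2$. By Wald's identity the conditional mean of the remaining time is thus at most $Cs$. Consequently these terms contribute to $N_r(y)$ at most
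\[
C\sum_ss^{p+1}P(\chi\ge s)\le CE\chi^{p+1},\qquad \chi=1+\ip ye_++\eta\|y\|+\|y\|^2/r .
\]
The integral of this over $\|y\|\le r/2$ is at most $C(1+E\ip Xe_+^{p+1}+r^{-\delta}\log r)$, which is bounded.
\end{proof}

We turn to symmetric walks in smooth spaces.

\begin{thm}\label{T5}
Let $B$ be $\alpha$-smooth. Suppose that $\alpha=q=2$, or that $q>4/(\alpha-1)$. Then $(\mathrm{WL}_q)$ holds for all symmetric walks in $B$, with a constant depending only on $q$, $\alpha$ and $\kappa$.
\end{thm}

\begin{proof}
By scaling we take $r=1$, and we return to the notation of Section 2. In both cases $q\ge2/(\alpha-1)$, or equivalently $1+q/2\ge\alpha'$. Put
\[
\beta=\tau t^{-q}E(\|X\|^{q+2};\|X\|>t),\qquad u=\eps t^{q/(q+2)},
\]
where the constant $\eps\in(0,1/2]$ satisfies $\kappa\eps^\alpha\le1/2$ and $\eps\le c_0/8$. We must show that $P(R>t)\le C\beta$, and we may assume $\beta\le1$.

If $u\le t$, then $P(R>t)\le\tau G(t)\le\beta/t^2\le\eps^{-q-2}\beta$. Assume then that $t<u$. This implies $u<1$ and $\kappa u^\alpha\le t/2$. The probability that $\|X_n\|>u$ for some $n\le T$ is at most $\tau G(u)\le\eps^{-q-2}\beta$. Outside that event, $R>t$ implies $\|Y_T\|>t$ and, by \eqref{smooth} and $R\le-Z_T$,
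\[
f_{T-1}(Y_T)>t/2+Z_{T-1}.
\]
Let $T'=T\wedge\inf\{n:\|X_n\|>u\}$, let $s$ range over $2^{j-1}t$, $j\ge0$, and put $\pi_s(f)=P(|f(Y)|>s,\ \|Y\|>t)$. Considering the $s$ with $s<f_{T-1}(Y_T)\le2s$, we obtain
\begin{equation}\label{s1}
P(R>t)\le C\beta+\sum_sE\sum_{n<T'}I(Z_n\le2s)\,\pi_s(f_n).
\end{equation}

\emph{Step 1: the time spent near the sphere.} Let $Q_s(f)=E\min(f(Y)^2,s^2)$. Define $g(x)=(4-(1/\alpha-\Phi(x))/s)_+^2$ for $\|x\|\le1$, and $g(x)=40$ otherwise. We claim that for $n<T$ and every $y$
\[
g(S_n+y)+g(S_n-y)-2g(S_n)\ge2I(Z_n\le2s)\min(f_n(y)^2/s^2,1).
\]
If one of $S_n\pm y$ is outside the ball, the left side is at least $8$. Otherwise, by the convexity of $\Phi$, it is at least $(z+\xi)_+^2+(z-\xi)_+^2-2z_+^2$, where $z=4-Z_n/s$ and $\xi=f_n(y)/s$. This is nonnegative and nondecreasing in $|\xi|$, and it equals $2\xi^2$ when $z\ge2$ and $|\xi|\le1$. The claim follows.

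Since $X$ is symmetric and $0\le g\le40$, the claim and Lemma \ref{sym} show that
\[
a_n=I(n<T,\ Z_n\le2s)\,\{Q_s(f_n)+t^2/\tau\}/s^2
\]
satisfies the hypothesis of Lemma \ref{gar} with $K=72$. The term in \eqref{s1} with index $s$ is therefore at most
\begin{equation}\label{s2}
72\,E\max\Big\{\frac{s^2\pi_s(f_n)}{Q_s(f_n)+t^2/\tau}:n<T',\ Z_n\le2s\Big\}.
\end{equation}

\emph{Step 2: passage to the full variance.} Let
\[
v(f)=Ef(Y)^2+t^2/\tau,\qquad L(f)=E|f(Y)|^3/Ef(Y)^2,
\]
with $0/0=0$. Then
\begin{equation}\label{s3}
\frac{s^2\pi_s(f)}{Q_s(f)+t^2/\tau}\le\frac C{s\,v(f)}\,E\Big(|f(Y)|^3;\ |f(Y)|>s\vee\frac{L(f)}4,\ \|Y\|>t\Big).
\end{equation}
Indeed, if $L(f)\le4s$, then $E(f(Y)^2;|f(Y)|>8s)\le Ef(Y)^2/2$. Hence $Q_s(f)\ge Ef(Y)^2/128$, and \eqref{s3} follows. If $L(f)>4s$, the left side of \eqref{s3} is at most $Ef(Y)^2/v(f)$, while
\[
E\big(|f(Y)|^3;|f(Y)|>L(f)/2\big)\ge L(f)Ef(Y)^2/2\ge2sEf(Y)^2 .
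\]
Here $|f(Y)|>L(f)/2>2s$ forces $\|Y\|>t$ when $\|f\|\le1$. So \eqref{s3} holds for all such $f$.

Now set
\[
U(s,y)=\max\{1/v(f_n):n<T',\ Z_n\le2s,\ |f_n(y)|>s,\ L(f_n)\le8s\}.
\]
Split the expectation in \eqref{s3} into the ranges $s'<|f(Y)|\le2s'$, where $s'\ge s$ belongs to the same dyadic sequence. Such a range contributes only if $L(f)\le8s'$. Since $\sum_s1/s=4/t$, \eqref{s1}--\eqref{s3} yield
\begin{equation}\label{s4}
P(R>t)\le C\beta+\frac Ct\int_{t<\|y\|\le u}\sum_ss^3EU(s,y)\,dF(y).
\end{equation}

\emph{Step 3: the estimate for $U$.} Fix $s<\|y\|\le u$, as $U(s,y)=0$ for $s\ge\|y\|$. Put $a=s/\|y\|$ and $\Delta=c_0a^{\alpha'}$. Then $a\ge t/(2u)\ge t^{2/(q+2)}$, so
\begin{equation}\label{ua}
u\le\eps a^{q/2},\qquad s\le au\le\eps a^{\alpha'}\le\Delta/8 .
\end{equation}
We claim that
\begin{equation}\label{s5}
P\big(U(s,y)>\lambda^2\tau/\Delta^2\big)\le C\lambda^{-9/4}\qquad(\lambda\ge1).
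\end{equation}
Since $v(f)\ge t^2/\tau$, we may assume $\lambda\le\Delta/t$. Let $v=\Delta^2/(\lambda^2\tau)$ and
\[
\cC=\{f:\|f\|\le1,\ f(y)\ge s,\ Ef(Y)^2\le v,\ E|f(Y)|^3\le8sv\}.
\]
This set is convex. It is weak$^*$ closed by bounded convergence, the dual ball being weak$^*$ metrizable. On the event in \eqref{s5}, some $n<T'$ has $Z_n\le\Delta/4$ and $f_n\in\cC\cup(-\cC)$. By Proposition \ref{key}, applied with $e=\pm y/\|y\|$, it suffices to show that $\cE\le C\lambda^{-5/2}$.

If $\alpha=q=2$, take $k=3$. Since $\beta\le1$ we have $w^2\le3t^2\le3\Delta^2/\lambda^2$. Also $s\le a\sqrt t\le C\sqrt{t\Delta}\le C\Delta\lambda^{-1/2}$. Thus
\[
\cE\le C(\lambda^{-3}+\lambda^{-2}s/\Delta)\le C\lambda^{-5/2}.
\]

If $q>4/(\alpha-1)$, apply the proposition with $u$ in place of $t$, so that $w^2\le2u^\alpha$. The number $\gamma=\alpha/2-2\alpha'/q$ is positive. By \eqref{ua} and $u\le\sqrt t\le C\lambda^{-1/2}$,
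\[
u/\Delta\le u^{\alpha/2}/\Delta\le Cu^\gamma\le C\lambda^{-\gamma/2}.
\]
On $\cC$ we have $E|f(Y)|^k\le vu^{k-2}$. Hence $\cE\le\lambda^{-k}+C\lambda^{-\gamma(k-2)/2}$, which suffices if $k$ is large. This proves \eqref{s5}.

Integrating \eqref{s5} gives
\[
EU(s,y)\le C\tau/\Delta^2\le C\tau(\|y\|/s)^{q+2}.
\]
Since $\sum_ss^{1-q}\le Ct^{1-q}$, the right side of \eqref{s4} is at most $C\beta$.
\end{proof}

If $B$ is $\alpha$-smooth then so is $\ell^2(B)$; see \cite{f}. Thus Theorem \ref{T5} shows that \eqref{4a} implies \eqref{4b} and that \eqref{4c} implies \eqref{4d}. In Hilbert space $ET_r\,E\|X\|^2\ge r^2$ for mean zero walks, so Theorem \ref{T2} shows that \eqref{3a} implies \eqref{3b}. The converses are proved in the next section.

\section{Examples}

Each of $(\mathrm L_p)$ and $(\mathrm{WL}_p)$ implies
\begin{equation}\label{weak}
P(R_r>t)\le C_0\,\frac{ET_r}{r^2t^p}\,E\|X\|^{p+2}.
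\end{equation}
We test this on walks in $\ell^2(B)$ whose coordinates are independent apart from a common one-dimensional term.

Let $\Pi$ be a nonzero, mean zero L\'evy process in a finite dimensional subspace of $B$, with moments of all orders. Let $z\in B$ be a unit vector, let $W$ be a standard real Brownian motion, and put
\[
\psi(\theta,u)=\big(E\|\Pi_\theta+uz\|^2\big)^{1/2}.
\]
This function is continuous. By Jensen's inequality $\psi(\theta,u)\ge|u|$, and so $\psi(\theta,u)\ge\psi(\theta,0)/2$.

\begin{lem}\label{test}
Assume that \eqref{weak} holds for all mean zero walks in $\ell^2(B)$, or that it holds for all symmetric ones and $\Pi$ is symmetric. Let $\delta\ge0$ and $\eps,r,t>0$. Let $K$ be an integer with $\psi(K,0)>4r$, and let $\zeta=\inf\{\theta:\psi(\theta,\delta W_\theta)\ge r\}$. Then
\[
E\int_0^{\zeta\wedge1}I\big(\psi(\theta,\delta W_\theta+\eps)>r+t\big)\,d\theta\le\frac{6C_0K\eps^{p+2}}{r^2t^p}.
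\]
\end{lem}

\begin{proof}
Let $\Pi^1,\Pi^2,\dots$ be copies of $\Pi$. Let $\iota_1,\iota_2,\dots$ equal $\pm1$ with probability $1/(2N)$ each, and $0$ otherwise. Take all of these and $W$ to be independent, and define
\begin{gather*}
U_n=\delta W_{n/N}+\eps(\iota_1+\dots+\iota_n),\\
S_n=d^{-1/2}\big(\Pi^1_{n/N}+U_nz,\dots,\Pi^d_{n/N}+U_nz,0,0,\dots\big).
\end{gather*}
This is a mean zero walk in $\ell^2(B)$, and it is symmetric if $\Pi$ is. As $d\to\infty$, the law of large numbers gives $\|S_n\|\to\psi(n/N,U_n)$, almost surely and in every $L^k$.

In particular $P(\|S_{KN}\|>2r)\to1$, so $\limsup_dET_r\le KN$ by \eqref{sub}. Also
\[
\lim_d\big(E\|X\|^{p+2}\big)^{1/(p+2)}\le\psi(1/N,0)+\|U_1\|_{p+2}\le O(N^{-1/2})+\eps N^{-1/(p+2)}.
\]
For $n\le N$, the first nonzero $\iota_i$ is $\iota_n=1$ with probability at least $1/(6N)$. Therefore
\[
\liminf_dP(R_r>t)\ge\frac1{6N}\sum_{n=1}^NP\big(n/N<\zeta,\ \psi(n/N,\delta W_{n/N}+\eps)>r+t\big).
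\]
Insert these three bounds in \eqref{weak} and let $N\to\infty$. The set of $\theta\in(0,\zeta\wedge1)$ counted in the statement is open, so its measure is at most the lower limit of the Riemann sums. Fatou's lemma completes the proof.
\end{proof}

\begin{prop}\label{conv1}
If \eqref{weak} holds for all symmetric walks in $\ell^2(B)$, then $p\ge2$ and $B$ is $(1+2/p)$-smooth.
\end{prop}

\begin{proof}
Let $x,z$ be unit vectors, and let $\Pi$ be $x$ times a standard Brownian motion. Take $r=1$, $K=17$ and $0<\eps<\delta\le1/10$. Then $\psi(\theta,\cdot)$ is even and convex, $\psi(\theta,0)=\sqrt\theta$, and
\begin{equation}\label{lip}
|\psi(\theta,u)-\psi(\theta',u')|\le|\sqrt\theta-\sqrt{\theta'}|+|u-u'| .
\end{equation}
In particular $\psi(1,\cdot)\ge1$ and $\zeta\le1$. Put $a=(\psi(1,\delta)-1)/\delta$. We shall show that $a^p\le C\delta^2$, and may assume $a>0$. Since $\psi(\theta,u)=\sqrt\theta\,\psi(1,u/\sqrt\theta)$, the function $\psi(\theta,\cdot)$ has slope at least $a$ on $[\delta,\infty)$ for every $0<\theta\le1$.

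Let $\nu$ be the first $\theta$ with $\psi(\theta,\delta|W_\theta|+\eps/2)=1$. Let $\theta_1$ be the first $\theta$ with $\psi(\theta,3\delta)=1$, so that $0.49\le\theta_1\le1$ by \eqref{lip}. Suppose $|W|\le1$ on $[0,1/4]$ and $|W_{\theta_1}|\ge3$. Then $1/4<\nu\le\theta_1$. Moreover $|W_\nu|\ge2$, because $\psi(\nu,3\delta)<1$ if $\nu<\theta_1$. By symmetry and the strong Markov property, the event
\[
\nu\ge1/4,\quad W_\nu\ge2,\quad \delta|W_\theta-W_\nu|\le\eps/4\ \text{ for }\nu\le\theta\le\nu+\eps^2/\delta^2
\]
therefore has probability at least an absolute constant. On this event and for these $\theta$, the slope bound and \eqref{lip} give
\[
\psi(\theta,\delta W_\theta)\le1-\frac{a\eps}4+\frac{\eps^2}{\delta^2},\qquad \psi(\theta,\delta W_\theta+\eps)\ge1+\frac{a\eps}4-\frac{\eps^2}{\delta^2}.
\]
For small $\eps$ the whole interval thus precedes $\zeta$, and it is counted in Lemma \ref{test} with $t=a\eps/8$. Hence $c\eps^2/\delta^2\le C\eps^2/a^p$, as claimed.

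We have shown that $E\|gx+\delta z\|^2\le1+C\delta^{1+2/p}$, where $g$ is standard normal. The function
\[
\rho(\delta)=\tfrac12\big(\|x+\delta z\|^2+\|x-\delta z\|^2\big)-1
\]
is nonnegative and nondecreasing on $[0,\infty)$. So
\[
E(g^2;|g|\le1)\,\rho(\delta)\le E\big(g^2\rho(\delta/|g|)\big)=E\|gx+\delta z\|^2-1\le C\delta^{1+2/p},
\]
with $C$ independent of $x$ and $z$. When $z=x$ we have $\rho(\delta)=\delta^2$, which forces $p\ge2$. In general $\frac12(\|x+\delta z\|+\|x-\delta z\|)-1\le\min(\rho(\delta),\delta)$, which gives the asserted smoothness.
\end{proof}

\begin{prop}\label{conv2}
If \eqref{weak} holds for all mean zero walks in $\ell^2(B)$, then the norm of $B$ comes from an inner product.
\end{prop}

\begin{proof}
By Proposition \ref{conv1}, $\|\cdot\|^2/2$ has a derivative, which we now denote by $J$. It is odd and homogeneous. Let $x,x'\in B$, not both zero. Let $\Pi$ be the compound Poisson process of rate $1$ whose jumps are $x$, $x'$ and $-x-x'$ with equal probability.

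Suppose that $a:=EJ(\Pi_{\theta_0})(z)>0$ for some $\theta_0\in(0,1)$ and some unit vector $z$. The function $\psi(\theta,0)^2$ is analytic, nondecreasing and nonconstant, so it is strictly increasing. With $\delta=0$ and $r=\psi(\theta_0,0)$ we therefore have $\zeta=\theta_0$. By convexity, there is $c>0$ such that for small $\eps$ and $\theta_0-c\eps\le\theta\le\theta_0$
\[
\psi(\theta,\eps)^2\ge\psi(\theta,0)^2+2\eps EJ(\Pi_\theta)(z)\ge r^2+a\eps .
\]
Lemma \ref{test} with $t=a\eps/(4r)$ now gives $c\eps\le C\eps^2$ for all small $\eps$, which is impossible.

Since $z$ may be replaced by $-z$, we conclude that $EJ(\Pi_\theta)=0$ for $0<\theta<1$. Dividing by $\theta$ and letting $\theta\to0$ gives $J(x)+J(x')=J(x+x')$. So $J$ is linear, and $\|x\|^2=J(x)(x)$ obeys the parallelogram law.
\end{proof}

These two propositions complete the proofs of Theorems \ref{T3} and \ref{T4}. We end with two illustrations of the positive results.

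\begin{ex}\label{ex1}
$B=\ell^2$ with basis $(e_j)$, and $P(X=\pm2^je_j)=c\,2^{-j(p+2)}$ for $j\ge1$.
\end{ex}

Here $G(r)=O(r^{-p-2})$ and $E\|X\|^{p+2}=\infty$. The $j$th eigenvalue of $\Sigma$ is a constant multiple of $2^{-jp}$, so
\[
E\ip{\Sigma X}X^{(p+2)/2}=C\sum_j2^{-jp(p+2)/2}<\infty .
\]
By Theorem \ref{T1} the overshoot is bounded in $L^p$. If every $e_j$ is replaced by $e_1$, the law of $\|X\|$ is unchanged but \eqref{cent} fails. Thus in infinite dimensions the law of $\|X\|$ does not decide the question, even for symmetric walks.

\begin{ex}
$B=\ell^q$ with $1<q<\infty$, and $X$ is symmetric.
\end{ex}

This space is $\min(q,2)$-smooth. By Theorem \ref{T5}, $(\mathrm L_p)$ holds for $p>2$ when $q\ge2$, and for $p>4/(q-1)$ when $q<2$. Applying \eqref{pruitt} to a non-degenerate coordinate gives $ET_r=O(r^2)$. For these $p$, then, $E\|X\|^{p+2}<\infty$ implies that the overshoot is bounded in $L^p$. When $q\ge2$, let $\mathcal G$ be a centered Gaussian vector with the covariance of $X$. Section 4 of \cite{g} shows that $\limsup_rET_r/r^2\le C/E\|\mathcal G\|^2$. Hence
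\[
\limsup_{r\to\infty}ER_r^p\le C\,\frac{E\|X\|^{p+2}}{E\|\mathcal G\|^2}\qquad(p>2),
\]
where $C$ depends only on $p$ and $q$.

\end{document}
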